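\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathpazo}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\Eb}{\overline{\mathbb{E}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\SNR}{\mathtt{SNR}}
\newcommand{\Csum}{C_\Sigma}
\newcommand{\mt}[1]{\mathsf{#1}}
\newcommand{\vc}[1]{\mathbf{#1}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\W}{\mathcal{W}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}

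\title{Sum-capacity of random dense Gaussian\\ interference networks with fast fading}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aldridge, Johnson, and Piechocki showed that the per-user capacity of a large random interference network tends to $\frac12\EE\log(1+2\SNR)$ when only the phases of the links change over time. We consider networks whose amplitudes fade too, and whose links are subject to shadowing. For Rayleigh fading, Rician fading, and every other right-skewed amplitude law, we find the limit exactly, at all signal-to-noise ratios. It is the value of a one-dimensional coupling problem, and it exceeds the usual ergodic alignment rate unless the amplitude is constant. For an arbitrary amplitude law, the same formula is correct to within $0.087$ bits per user. Convergence is almost sure, and extends to the whole capacity region. The converse rests on weak links instead of bottleneck links, and an example shows that shadowing cannot in general be left out.
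\end{abstract}

\section{Introduction}

In this paper, we ask how much information a dense wireless network can carry when its links experience path loss, shadowing, and fast multipath fading together. We write $n$ for the number of transmitter--receiver pairs, or \emph{users}, and $\Csum$ for the sum-capacity. Logarithms are natural.

When fast fading affects only the phases, the large-$n$ behaviour is known. Jafar \cite{Jafar} found it for networks with equal direct links and IID crosslinks, and Johnson, Aldridge, and Piechocki \cite{JAP} for nodes placed uniformly in a region. Our starting point is the main theorem of Aldridge's thesis \cite[Theorem 4.3]{Thesis}, which is joint work with Johnson and Piechocki \cite{AJP}.

\begin{theorem}\label{thm:old}
Let transmitters and receivers be placed independently according to two spatially separated distributions, with power-law attenuation and uniform phase fading. Then $\Csum/n\to\frac12\EE\log(1+2\SNR)$ in probability.
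\end{theorem}

The rate is achieved by the ergodic interference alignment of Nazer, Gastpar, Jafar, and Vishwanath \cite{Nazer}. The converse uses \emph{bottleneck links}: crosslinks about as strong as the direct links they join.

The thesis asserts that the result persists under any symmetric fast fading \cite[Chapter 4, opening and Section 4.6]{Thesis}. But once amplitudes change from slot to slot, no link stays a bottleneck, and Jafar \cite{Jafar} showed by example that coding across states can then evade the bound. Geng and Jafar \cite{GengJafar} improved the high-$\SNR$ rate of ergodic alignment by matching strong direct states with weak ones. In the other direction, the converses we know of are approximate. For IID Rayleigh fading with constant transmit power, Jeon, Wang, and Gastpar \cite[Theorem 6]{JWG} determine the per-user capacity to within about $1.3$ bits. For arbitrary node positions, Niesen \cite{Niesen} determines the capacity region to within a factor $O(\log n)$.

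We show that the right quantity is the following. Let $A\geq0$ be the fast fading amplitude, normalised so that $\EE A^2=1$. The \emph{pairing rate} at mean signal-to-noise ratio $g$ is
\begin{equation}\label{eq:c}
 c(g):=\sup\ \frac12\,\EE\log\Big(1+\frac12\,g\,p\,(A+A')^2\Big),
\end{equation}
where the supremum is over all joint laws of $(A,A',p)$ such that $A'$ has the same law as $A$, $p\geq0$, and $\EE p\leq1$. We also put
\[ \Delta:=\log2-1-\log\log2=0.0596\ldots, \]
which is less than $0.087$ bits. Our result is as follows. (The remaining terms are defined in Section~\ref{sec:model}.)

\begin{theorem}\label{thm:main}
Consider a shadowed IID network with $\EE\log(1+\SNR)<\infty$.
\begin{enumerate}
\item If $A$ is right-skewed, and in particular under Rayleigh or Rician fading, then
\[ \frac{\Csum}{n}\to\EE\,c(\SNR)\qquad\text{almost surely.} \]
\item For every law of $A$, almost surely,
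\[ \EE\,c(\SNR)\leq\liminf_{n\to\infty}\frac{\Csum}{n}\leq\limsup_{n\to\infty}\frac{\Csum}{n}\leq\EE\,c(\SNR)+\Delta . \]
\end{enumerate}
More precisely, put $\Delta_A:=0$ if $A$ is right-skewed and $\Delta_A:=\Delta$ otherwise. The capacity region $\mathcal C_n$ contains the point $(c(\SNR_1),\dots,c(\SNR_n))$, and
\begin{equation}\label{eq:region}
 \sup_{\vc r\in\mathcal C_n}\ \frac1n\sum_{i=1}^n\big(r_i-c(\SNR_i)-\Delta_A\big)^+\to0\qquad\text{almost surely.}
\end{equation}
\end{theorem}

For constant $A$ we have $c(g)=\frac12\log(1+2g)$, as in Theorem~\ref{thm:old}. For any other $A$, the pairing rate is strictly larger than the ergodic alignment rate $\frac12\EE\log(1+2gA^2)$. Since the pairing rate is achievable with or without shadowing, the formula of Theorem~\ref{thm:old} does not extend to fading amplitudes. For Rayleigh fading and $g\geq13$ we will see that
\begin{equation}\label{eq:rayleigh}
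 c(g)=\frac12\log\big(2g+\EE\sigma^{-2}\big)+\EE\log\sigma,\qquad
 \sigma=\frac{\sqrt{-\log\xi}+\sqrt{-\log(1-\xi)}}{2},
\end{equation}
with $\xi$ uniform on $(0,1)$. Numerically, the gain over ergodic alignment approaches about $0.24$ bits per user as $g\to\infty$.

The main work is the converse, which applies to arbitrary codes. From a code we extract a transmit subspace and a receive subspace for each user. The many \emph{weak} crosslinks force these subspaces to satisfy, approximately, the equations of linear interference alignment. We then bound the rate of every approximate solution of those equations.

Shadowing supplies the weak links. It is a hypothesis that Theorem~\ref{thm:old} does not need, but something of the kind is needed here: in Section~\ref{sec:noshadow} we give an unshadowed network that violates part~2 of Theorem~\ref{thm:main}.

\section{Model}\label{sec:model}

\subsection{Communication model}

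In timeslot $t=1,\dots,T$, receiver $i$ observes
\[ Y_i[t]=\sum_{j=1}^n\sqrt{G_{ij}}\,F_{ij}[t]\,X_j[t]+Z_i[t],\qquad F_{ij}[t]=A_{ij}[t]\,\ee^{\ii\Theta_{ij}[t]} . \]
The amplitudes $A_{ij}[t]$ are distributed like $A$, the phases $\Theta_{ij}[t]$ are uniform, the $Z_i[t]$ are standard complex Gaussian, and all of these are independent. The mean gains $G_{ij}$ do not change over time, and $\SNR_i:=G_{ii}$. We write $\SNR$ for $\SNR_1$.

Messages are independent and uniform. Every transmitted block must satisfy $\sum_t|X_j[t]|^2\leq T$, as in \cite[Section 4.2.1]{Thesis}. All nodes know the mean gains, amplitudes, and phases. Our schemes use this knowledge causally, while our converse holds even if the fading is known in advance. The capacity region $\mathcal C_n$ is the closure of the set of rate vectors achievable with error probability tending to $0$ as $T\to\infty$.

Let $\alpha\colon(0,1)\to\RR_+$ be the nonincreasing quantile function of $A$, so that $\alpha(\xi)$ is distributed like $A$ when $\xi$ is uniform.

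\begin{definition}
The amplitude $A$ is \emph{right-skewed} if, for each $z\in(0,1]$, the function $x\mapsto\alpha(x)+\alpha(z-x)$ is nonincreasing on $(0,z/2]$.
\end{definition}

\begin{lemma}\label{lem:skew}
The Euclidean norm of a Gaussian vector, with any mean and covariance, is right-skewed. This includes constant, Rayleigh, and Rician amplitudes.
\end{lemma}

\begin{proof}
Assume the norm $A$ is not constant, and let $\Phi$ be the standard normal distribution function. Ehrhard's inequality \cite{Ehrhard} says that $\Phi^{-1}$ of the Gaussian measure of a convex set is concave under Minkowski combinations. Hence $y\mapsto\Phi^{-1}(\PP(A\leq y))$ is concave, and its inverse $\psi$ is convex and increasing. With $z_x:=\Phi^{-1}(1-x)$ we have $\alpha(x)=\psi(z_x)$, so $-\alpha'(x)=\psi'(z_x)/\Phi'(z_x)$ almost everywhere. If $x\leq y\leq1-x$, then $z_x\geq|z_y|$, and so $\alpha'(x)\leq\alpha'(y)$. Take $y=z-x$.
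\end{proof}

\subsection{Node position model}

\begin{definition}
In a \emph{shadowed IID network}, the pairs $(\vc T_i,\vc R_i)$ of transmitter and receiver positions are IID in $\RR^d\times\RR^d$, and
\[ G_{ij}=a(\|\vc R_i-\vc T_j\|)\,L_{ij}. \]
The attenuation function $a$ is measurable, and $a(\|\vc R_i-\vc T_j\|)$ is almost surely positive and finite. The \emph{shadowing factors} $L_{ij}\geq0$ are IID, independent of the positions, and satisfy $\PP(0<L_{ij}<\epsilon)>0$ for all $\epsilon>0$. The $n$-user network consists of the first $n$ users.
\end{definition}

Log-normal shadowing qualifies, however small its variance. So does the Rayleigh factor of \cite[Section 4.6]{Thesis}, if it is drawn once and then held fixed. We assume neither spatial separation nor a power law, and a receiver's position may depend on that of its own transmitter.

We will use only one property of the crosslink gains: there are many weak links, and no large group of users can avoid them. A set $\mathcal S$ of users \emph{spans} the link $(i,j)$ if $i,j\in\mathcal S$.

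\begin{lemma}\label{lem:many}
Let $\theta,\epsilon\in(0,1)$. There is $\epsilon'>0$ such that, almost surely, for all large $n$, there is a set $\W$ of crosslinks with the following properties:
\begin{description}
\item[W1] $\epsilon'\leq G_{ij}\leq\epsilon$ for all $(i,j)\in\W$;
\item[W2] $|\W|\geq\epsilon'n^2$;
\item[W3] every set of at least $\theta n$ users spans at least $\frac12\theta^2|\W|$ links of $\W$.
\end{description}
\end{lemma}

\begin{proof}
Call a crosslink \emph{ordinary} if $a(\|\vc R_i-\vc T_j\|)\in[1/b,b]$, with $b$ so large that this fails with probability at most $\theta^2/8$. By the strong law for $U$-statistics, eventually at most $\theta^2n^2/5$ crosslinks are not ordinary. So eventually every set of at least $\theta n$ users spans at least $0.7\,\theta^2n^2$ ordinary crosslinks.

Choose $\ell>0$ such that $\lambda:=\PP(\ell\leq L_{ij}\leq\epsilon/b)>0$. Let $\W$ consist of the ordinary crosslinks with $L_{ij}$ in this range. Condition on the positions, and apply Hoeffding's inequality to each set of users. Outside an event of probability $2^{n+1}\exp(-\lambda^2\theta^4n^2/50)$, every set spans $\lambda$ times as many links of $\W$ as ordinary crosslinks, up to an error of $\lambda\theta^2n^2/10$. By the Borel--Cantelli lemma this holds eventually. Then $|\W|\leq1.1\,\lambda n^2$, while each set in W3 spans at least $0.6\,\lambda\theta^2n^2$ links of $\W$. Take $\epsilon'=\min\{\ell/b,\,0.6\,\lambda\theta^2\}$.
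\end{proof}

\subsection{The pairing rate}

Power allocation will be handled by the waterfilling function
\begin{equation}\label{eq:phi}
 \phi(s):=\max_{q\geq0}\big\{\log(1+qs^2)-q\big\}=
 \begin{cases}0&\text{for }0\leq s\leq1,\\ 2\log s-1+s^{-2}&\text{for }s\geq1.\end{cases}
\end{equation}
It is continuously differentiable, nondecreasing, and $1$-Lipschitz. It is convex on $[0,\sqrt3]$ and strictly concave on $[\sqrt3,\infty)$. As a function of $\log s$, it is convex with slope at most $2$.

\begin{lemma}\label{lem:c}
Let $g>0$.
\begin{enumerate}
\item We have $\frac12\EE\log(1+2gA^2)\leq c(g)\leq\log(2+2g)$. The first inequality is an equality if and only if $A$ is constant.
\item The function $c$ is concave, and its right derivative $c'$ is positive. With $\beta(g):=c'(g)^{-1/2}$, every coupling $(A,A')$ of two copies of $A$ satisfies
\begin{equation}\label{eq:dual}
 gc'(g)+\frac12\,\EE\,\phi\Big(\beta(g)\,\frac{A+A'}{2}\Big)\leq c(g).
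\end{equation}
\item Let $\sigma:=\frac12(\alpha(\xi)+\alpha(1-\xi))$ with $\xi$ uniform. If $2g\sigma^2\geq17$ almost surely, then $c(g)=\frac12\log(2g+\EE\sigma^{-2})+\EE\log\sigma$.
\end{enumerate}
\end{lemma}

For right-skewed $A$, the variable $\sigma$ is at least the median $\alpha(1/2)$. The Rayleigh median is $\sqrt{\log2}$, so part 3 gives \eqref{eq:rayleigh}.

\begin{proof}
\emph{Part 1.} The argument of the logarithm in \eqref{eq:c} is at most $(1+p)(1+gA^2)(1+gA'^2)$, so Jensen's inequality gives the upper bound. For the lower bound take $A'=A$ and $p=1$. If $A$ is constant, this is optimal, again by Jensen's inequality. Otherwise let $w:=2gA^2/(1+2gA^2)$ and take $p=1+\epsilon(w-\EE w)$. The derivative of the rate at $\epsilon=0$ is $\frac12\Var w>0$.

\emph{Part 2.} Substituting $q=2gp$, we see that $c(g)$ is the supremum of $\frac12\EE\log(1+q(A+A')^2/4)$ subject to $\frac12\EE q\leq g$. Mixing joint laws shows that $c$ is concave. It is unbounded by part 1, so $c'>0$. Given a coupling, choose $q$ to maximise $\log(1+q(A+A')^2/4)-c'(g)q$ pointwise. This $q$ is bounded, and with $g_0:=\frac12\EE q$,
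\[ \frac12\,\EE\,\phi\Big(\beta(g)\,\frac{A+A'}2\Big)\leq c(g_0)-g_0c'(g)\leq c(g)-gc'(g). \]

\emph{Part 3.} Let $\hat\phi$ equal $\phi$ on $[\sqrt{17},\infty)$, and continue it to the left along its tangent. Then $\hat\phi$ is concave and $\hat\phi(0)=\log17-3+3/17>0$. Since $\phi$ is convex and then concave, $\hat\phi\geq\phi$. Put $b^2:=2g+\EE\sigma^{-2}$. By \eqref{eq:phi}, any $(A,A',p)$ in \eqref{eq:c} satisfies
\[ \EE\log\Big(1+\frac12gp(A+A')^2\Big)\leq\EE\,\hat\phi\Big(b\,\frac{A+A'}2\Big)+\frac{2g}{b^2}\leq\EE\,\hat\phi(b\sigma)+\frac{2g}{b^2}=\log b^2+2\,\EE\log\sigma . \]
The second step holds because, for fixed marginals, the expectation of a concave function of a sum is largest under the antithetic coupling \cite{CSS}. The last step uses $b\sigma\geq\sqrt{17}$. The antithetic coupling with $p=(b^2-\sigma^{-2})/(2g)$ gives equality.
\end{proof}

\section{Proof: achievability}\label{sec:ach}

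The scheme is ergodic alignment \cite{Nazer}, with unequal direct amplitudes paired as in \cite{GengJafar}, and with power control.

\begin{lemma}\label{lem:ach}
For any $n$ and any mean gains, $(c(\SNR_1),\dots,c(\SNR_n))\in\mathcal C_n$.
\end{lemma}

\begin{proof}
Fix $\epsilon>0$. For each user choose a triple $(A_i,A_i',p_i)$ whose rate in \eqref{eq:c} is within $\epsilon$ of $c(\SNR_i)$. By rounding down, we may assume that $p_i$ takes finitely many values and $\EE p_i<1$. Take the triples independent, and use fresh phases and crosslink coefficients to define matrices $\mt F,\mt F'$ by
\[ F_{ii}=A_i\ee^{\ii\Theta_{ii}},\qquad F'_{ii}=A'_i\ee^{\ii\Theta_{ii}},\qquad F'_{ij}=-F_{ij}\quad(i\neq j). \]
Both have the law of the fading matrix.

Cut the disc $\{|z|\leq1/\zeta\}$ into finitely many cells of diameter at most $\zeta$. The \emph{class} of a matrix with entries in the disc is the list of their cells. Let $\mathcal E$ be the event that both $\mt F$ and $\mt F'$ have a class. On $\mathcal E$, the \emph{type} consists of the two classes and $(p_1,\dots,p_n)$. For each type, of probability $\lambda$ say, reserve $\lfloor(1-\epsilon)\lambda T/2\rfloor$ pairs of slots having the two given classes. A reservation names the $k$th slot of a class to occur, so it can be recognised causally. No class is asked for more than $1-\epsilon$ times its expected number of slots, so all reservations are met with probability tending to $1$.

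Transmitter $i$ uses a standard Gaussian codebook for each type. It sends the same symbol, multiplied by $\sqrt{p_i}$, in both slots of a pair. (It stays silent in the unlikely event that its codewords would break the power constraint.) Each receiver adds its two observations. The summed crosslink coefficients have modulus at most $2\zeta$, and the summed direct coefficient has modulus at least $A_i+A_i'-2\zeta$ for any values consistent with the type. Treating the remaining Gaussian interference as noise, user $i$ achieves
\[ \frac{1-\epsilon}{2}\,\EE\left[\mathbf 1_{\mathcal E}\log\left(1+\frac{\SNR_i\,p_i\,\big((A_i+A_i'-2\zeta)^+\big)^2}{2+4\zeta^2\sum_{j\neq i}G_{ij}p_j}\right)\right]. \]
Let $\zeta\to0$, using Fatou's lemma, and then let $\epsilon\to0$.
\end{proof}

The $c(\SNR_i)$ are IID, and integrable by Lemma~\ref{lem:c}. The strong law of large numbers now gives the lower bounds in Theorem~\ref{thm:main}, and shows that the upper bounds follow from \eqref{eq:region}.

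\section{Proof: converse}

It remains to prove \eqref{eq:region}. We first bound each user's rate in terms of two subspaces. We then show that weak links align these subspaces, and deduce that the two subspaces of a typical user must share each timeslot between them. Two lemmas about singular values turn this into the pairing rate.

\subsection{Transmit and receive subspaces}

Fix the mean gains, a code of block length $T$, and $\delta\in(0,1)$. Let $\eta$ be uniform on $[0,\delta]$ and independent of everything else. We condition on $\eta$ and on the whole fading sequence, after which the codewords $X_1,\dots,X_n$ are independent. Expectations, entropies, and informations of signals are conditional in this sense. We write $\Eb$ for the average over $\eta$ and the fading.

A code need not respect the complex structure, so we identify $\CC^T$ with $\RR^m$, where $m=2T$. After multiplying signals by $\sqrt2$, the noise $Z_i$ is standard Gaussian on $\RR^m$, and $\|X_j\|^2\leq m$. The fading on link $(i,j)$ is a block-diagonal matrix $\mt F_{ij}$, whose $t$th block is $A_{ij}[t]$ times a $2\times2$ rotation. We write $\|\cdot\|_1$, $\|\cdot\|_2$, and $\|\cdot\|$ for the trace, Frobenius, and operator norms of a matrix. We will often use $\|\mt M\mt N\|_1\leq\|\mt M\|_2\|\mt N\|_2$ and $\Eb\|\mt F_{ij}\|_2^2=m$.

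The interference plus noise at receiver $i$ is
\[ W_i:=\sum_{j\neq i}\sqrt{G_{ij}}\,\mt F_{ij}X_j+Z_i . \]
Its score is $-\rho_i$, where $\rho_i:=\EE(Z_i\mid W_i)$. Its Fisher information matrix is
\[ \mt J_i:=\EE\,\rho_i\rho_i^\top=\EE\,\rho_iZ_i^\top,\qquad 0\preceq\mt J_i\preceq\mt I . \]
For transmitter $j$ we introduce the faint observation $S_j:=\sqrt\eta\,X_j+Z_j^*$, with fresh standard Gaussian noise $Z_j^*$, and put $\mt Q_j:=\EE\Cov(X_j\mid S_j)$. Note that $\tr\mt Q_j\leq m$.

\begin{definition}
The \emph{receive subspace} of user $i$ is spanned by the eigenvectors of $\mt J_i$ with eigenvalue above $\delta^3$. The \emph{transmit subspace} is spanned by the eigenvectors of $\mt Q_i$ with eigenvalue above $\delta^2$. We write $\mt U_i$ and $\mt V_i$, respectively, for the orthogonal projections onto them.
\end{definition}

\begin{lemma}\label{lem:rate}
Let $g=\SNR_i>0$, and let $s_1\geq s_2\geq\cdots$ be the singular values of $\mt U_i\mt F_{ii}\mt V_i$. Then
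\[ \frac1T\,\I(X_i:Y_i)\leq gc'(g)+\frac1m\sum_k\phi\big(\beta(g)s_k\big)+2\delta\Big(1+\sqrt{g/m}\,\|\mt F_{ii}\|_2\Big). \]
\end{lemma}

\begin{proof}
We drop the index $i$ and put $\mt H:=\sqrt g\,\mt F_{ii}$. Let $\tilde Z$ be an independent centred Gaussian vector with covariance $\mt K:=\delta^{-2}(\mt I-\mt U)$. By de Bruijn's identity, the derivative of $\HH(W+\sqrt\tau\tilde Z)$ in $\tau$ is $\frac12\tr(\mt K\mt J(\tau))$, where $\mt J(\tau)$ is the Fisher information matrix of $W+\sqrt\tau\tilde Z$. Adding independent noise reduces Fisher information, so $\mt J(\tau)\preceq\mt J$ and
\[ \HH(W+\tilde Z)-\HH(W)\leq\tfrac12\tr(\mt K\mt J)\leq\tfrac12\delta m . \]
Therefore
\begin{align*}
 \I(X:Y)&=\HH(\mt HX+W)-\HH(W)\\
 &\leq\HH(\mt HX+W+\tilde Z)-\HH(W+\tilde Z)+\tfrac12\delta m
 \ \leq\ \I(X:\mt HX+Z+\tilde Z)+\tfrac12\delta m ,
\end{align*}
where the last step removes the interference, by data processing.

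Next reveal $S$ to the receiver, at a cost of $\I(X:S)\leq\frac12\delta m$. Since $X-\EE(X\mid S)$ has covariance $\mt Q$, the Gaussian maximum entropy bound gives
\[ \I(X:Y)\leq\delta m+\tfrac12\log\det(\mt I+\mt M\mt M^\top),\qquad\mt M:=(\mt I+\mt K)^{-1/2}\mt H\mt Q^{1/2}. \]
Let $\mt M_0:=\mt U\mt H\mt V\mt Q^{1/2}$. Both $(\mt I+\mt K)^{-1/2}-\mt U$ and $(\mt I-\mt V)\mt Q^{1/2}$ have operator norm at most $\delta$, so $\|\mt M-\mt M_0\|_1\leq2\delta\sqrt m\,\|\mt H\|_2$. The function $\log\det(\mt I+\mt M\mt M^\top)$ is $1$-Lipschitz in trace norm, because its gradient $2(\mt I+\mt M\mt M^\top)^{-1}\mt M$ has operator norm at most $1$.

Finally, let $q_k$ be the diagonal entries of $\mt Q$ in a basis of right singular vectors of $\mt U\mt H\mt V$, so that $\sum_kq_k\leq m$. Hadamard's inequality and \eqref{eq:phi} give
\[ \log\det(\mt I+\mt M_0\mt M_0^\top)\leq\sum_k\log(1+gq_ks_k^2)\leq\sum_k\phi\big(\beta(g)s_k\big)+m\,gc'(g). \]
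Combine these bounds and divide by $T=m/2$.
\end{proof}

\subsection{Weak links}

A linear alignment scheme has $\mt U_i\mt F_{ij}\mt V_j=0$ on every crosslink. The next lemma says that any code comes close to this on most weak crosslinks. It is essential that the constants do not depend on the block length.

\begin{lemma}\label{lem:weak}
There are numbers $b_{ij}\geq0$, with $\sum_{j\neq i}b_{ij}\leq1$ for each $i$, such that every crosslink with $0<G_{ij}\leq1$ satisfies
\[ \frac1m\,\Eb\,\|\mt U_i\mt F_{ij}\mt V_j\|_1\leq\delta^{-5}\Big(2G_{ij}^{1/10}+\sqrt{b_{ij}/G_{ij}}\Big). \]
\end{lemma}

\begin{proof}
Fix $i$, and write $\rho,Z,\mt J$ for $\rho_i,Z_i,\mt J_i$. By independence, the vectors
\[ D_j:=\EE(\rho\mid X_j,Z)-\EE(\rho\mid Z),\qquad j\neq i, \]
are projections of $\rho$ onto mutually orthogonal subspaces of $L^2$. So $B_j:=\EE\|D_j\|^2$ satisfies $\sum_jB_j\leq\EE\|\rho\|^2\leq m$. We take $b_{ij}:=\Eb B_j/m$.

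Now fix $j$, write $G,\mt F,X,S,\mt Q$ for $G_{ij},\mt F_{ij},X_j,S_j,\mt Q_j$, and put $\kappa:=G^{3/10}$. Split the noise as $Z=\kappa Z'+\sqrt{1-\kappa^2}\,Z''$, with $Z',Z''$ independent and standard.

The function $\EE(\rho\mid Z)$ has mean zero, and the linear term of its Hermite expansion is $\mt JZ$. Conditioning on $Z'$ multiplies the term of degree $k$ by $\kappa^k$. Hence $\EE\|\EE(\rho\mid Z')-\kappa\mt JZ'\|^2\leq\kappa^4m$. Also $\EE(\rho\mid X,Z')=\EE(\rho\mid Z')+\EE(D_j\mid X,Z')$, and the last term is orthogonal to all functions of $Z'$. So
\[ \EE\big\|\EE(\rho\mid X,Z')-\kappa\mt JZ'\big\|^2\leq\kappa^4m+B_j . \]

The key point is that $X$ and $Z'$ enter $W_i$ only through
\[ O:=\sqrt G\,\mt FX+\kappa Z' , \]
so $\EE(\rho\mid X,Z')$ is a function of $O$. Subtracting it from $\mt JO$ gives an estimate of $\sqrt G\,\mt J\mt FX$ from $O$ with mean square error at most $\kappa^4m+B_j$. The best estimate from $(S,O)$ does at least as well. Thus $\mt Q':=\EE\Cov(X\mid S,O)$ satisfies
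\begin{equation}\label{eq:Q1}
 \|\mt J\mt F\mt Q'^{1/2}\|_2^2\leq G^{1/5}m+B_j/G .
\end{equation}

On the other hand, $O$ says little about $X$. Bounding the information coordinate by coordinate, and using $\log(1+x^2)\leq x$ and Cauchy--Schwarz,
\[ \I(X:O)\leq\frac{\sqrt G}{2\kappa}\,\|\mt F\|_2\sqrt m=\frac12\,G^{1/5}\|\mt F\|_2\sqrt m . \]
Let $\mt Q'':=\mt Q-\mt Q'\succeq0$. The I-MMSE identity \cite{GSV} says that the derivatives of $\I(X:S)$ and $\I(X:S\mid O)$ in $\eta$ are $\frac12\tr\mt Q$ and $\frac12\tr\mt Q'$. Both informations vanish at $\eta=0$, and their difference is at most $\I(X:O)$ by the chain rule. So $\int_0^\delta\tr\mt Q''\,\mathrm d\eta\leq2\,\I(X:O)$, and
\begin{equation}\label{eq:Q2}
 \Eb\tr\mt Q''\leq G^{1/5}m/\delta .
\end{equation}

The matrix $\mt J\mt F\mt Q^{1/2}$ has the same singular values as the block matrix $(\mt J\mt F\mt Q'^{1/2}\ \ \mt J\mt F\mt Q''^{1/2})$. By the definition of the subspaces,
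\[ \delta^4\|\mt U_i\mt F\mt V_j\|_1\leq\|\mt J\mt F\mt Q^{1/2}\|_1\leq\sqrt m\,\|\mt J\mt F\mt Q'^{1/2}\|_2+\|\mt F\|_2\sqrt{\tr\mt Q''}. \]
By \eqref{eq:Q1}, \eqref{eq:Q2}, and Cauchy--Schwarz, the average of the right-hand side is at most $m\big(G^{1/10}+\sqrt{b_{ij}/G}+\delta^{-1/2}G^{1/10}\big)$, which gives the result.
\end{proof}

\subsection{Sharing a timeslot}

Let $u_{it},v_{it}\in[0,1]$ be the largest eigenvalues of the $t$th $2\times2$ diagonal blocks of $\mt U_i$ and $\mt V_i$. They measure how much of slot $t$ each subspace occupies. Lemma~\ref{lem:weak} concerns two different users; we now deduce the single-user constraint that $u_{it}+v_{it}$ rarely exceeds $1$ by much. This needs the fact that all timeslots look alike when averaged over many links.

\begin{lemma}\label{lem:alike}
Let $\nu:=\frac2\pi\EE A$. For a fixed set $\W$ of links, let $\Gamma_t$ be the least number such that
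\[ \Big|\sum_{(i,j)\in\W}\Big(\big|\re(\overline{x_i}\,F_{ij}[t]\,y_j)\big|-\nu|x_i||y_j|\Big)\Big|\leq\Gamma_t\,\|x\|\,\|y\|\qquad\text{for all }x,y\in\CC^n. \]
Then $\Eb\,\Gamma_t\leq\omega_nn$, where $\omega_n\to0$ depends only on the law of $A$.
\end{lemma}

\begin{proof}
Write $|\cos\theta|=\sum_k\gamma_k\ee^{\ii k\theta}$, where $\gamma_0=2/\pi$ and $\sum_k|\gamma_k|<\infty$. Then $\Gamma_t\leq\sum_k|\gamma_k|\,\|\mt N_k\|$, where $\mt N_k$ has the centred variables $A_{ij}[t]\ee^{\ii k\Theta_{ij}[t]}-\EE A\ee^{\ii k\Theta}$ as its entries on $\W$, and zeros elsewhere.

Split $\mt N_k$ into two centred matrices according to whether $A_{ij}[t]\leq R$. The first, $\mt N$, has independent entries bounded by $2R$, so $\Eb\|\mt N\|^4\leq\Eb\tr(\mt N\mt N^*)^2\leq2n^3(2R)^4$. Bounding the second by its Frobenius norm gives
\[ \Eb\|\mt N_k\|\leq3Rn^{3/4}+n\big(\EE A^2\mathbf 1[A>R]\big)^{1/2}. \]
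Take $R=n^{1/8}$.
\end{proof}

\begin{lemma}\label{lem:share}
Fix $\delta$, and put $e_i:=\frac1T\,\Eb\sum_t(u_{it}+v_{it}-1)^+$. Almost surely, for all large $n$, every code of every block length satisfies $\frac1n\sum_ie_i\leq3\delta$.
\end{lemma}

\begin{proof}
Call slot $t$ \emph{crowded} if more than $\delta n$ users have $u_{it}+v_{it}>1+\delta$, and let $K$ be the number of crowded slots. It suffices to show $\Eb K\leq\delta T$.

Take $\W$ from Lemma~\ref{lem:many}, with $\theta=\delta^2/3$ and with $\epsilon$ to be chosen. In a crowded slot, sort the users having $u_{it}+v_{it}>1+\delta$ by the value of $u_{it}$ into at most $3/\delta$ intervals of length at most $\delta/2$. The fullest interval gives a set $\mathcal S_t$ of at least $\theta n$ users with
\[ u_{it}+v_{jt}\geq1+\delta/2\qquad\text{for all }i,j\in\mathcal S_t . \]
By W3, the set $\W_t$ of links of $\W$ spanned by $\mathcal S_t$ has size at least $\delta^4|\W|/18$.

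Let $\hat x_{it}$ and $\hat y_{it}$ be unit vectors supported on slot $t$ that are top eigenvectors of the $t$th blocks of $\mt U_i$ and $\mt V_i$. Put $x_{it}:=\mt U_i\hat x_{it}$ and $y_{it}:=\mt V_i\hat y_{it}$, regarded as vectors in $\CC^T$. As $\mt U_i$ is a projection, $\|x_{it}\|^2=u_{it}$, and so
\[ |x_{it}[t]|=u_{it},\qquad\sum_{s\neq t}|x_{it}[s]|^2=u_{it}(1-u_{it}). \]
The $\hat x_{it}$ are orthonormal as $t$ varies, so Bessel's inequality gives $\sum_t|x_{it}[s]|^2\leq2$ for each $s$. The same statements hold for $y_{it}$ and $v_{it}$.

By the triangle inequality,
\begin{equation}\label{eq:tri}
 \big|\hat x_{it}^\top\mt U_i\mt F_{ij}\mt V_j\hat y_{jt}\big|\geq\big|\re(\overline{x_{it}[t]}F_{ij}[t]y_{jt}[t])\big|-\sum_{s\neq t}\big|\re(\overline{x_{it}[s]}F_{ij}[s]y_{jt}[s])\big| .
\end{equation}
Sum this over $(i,j)\in\W_t$ and over crowded $t$. By orthonormality, the left-hand sides add up to at most $\sum_\W\|\mt U_i\mt F_{ij}\mt V_j\|_1$.

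On the right, apply Lemma~\ref{lem:alike} to vectors supported on $\mathcal S_t$, replacing each term by $\nu|x_{it}[s]||y_{jt}[s]|$. The total error is at most
\[ \sum_s\Gamma_s\sum_t\sum_i\tfrac12\big(|x_{it}[s]|^2+|y_{it}[s]|^2\big)\leq2n\sum_s\Gamma_s . \]
After the replacement, write $u=u_{it}$ and $v=v_{jt}$. By Cauchy--Schwarz and the AM--GM inequality, the right-hand side of \eqref{eq:tri} is at least
\[ \nu\Big(uv-\sqrt{uv(1-u)(1-v)}\Big)\geq\frac\nu2\big(uv-(1-u)(1-v)\big)=\frac\nu2(u+v-1)\geq\frac{\nu\delta}4 . \]
We have shown that
\[ \frac{\nu\delta^5}{72}\,|\W|\,K\leq\sum_{(i,j)\in\W}\|\mt U_i\mt F_{ij}\mt V_j\|_1+2n\sum_s\Gamma_s . \]
Now average, and divide by $|\W|T$. We have $\sum_\W\sqrt{b_{ij}}\leq\sqrt{n|\W|}$, so Lemmas~\ref{lem:weak} and~\ref{lem:alike}, with W1 and W2, give
\[ \frac{\nu\delta^5}{72}\,\frac{\Eb K}{T}\leq2\delta^{-5}\Big(2\epsilon^{1/10}+\frac1{\epsilon'\sqrt n}\Big)+\frac{2\omega_n}{\epsilon'} . \]
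Choose $\epsilon$ small in terms of $\delta$ and $\nu$, and then take $n$ large.
\end{proof}

\subsection{Two technical lemmas}

For a sequence $\alpha_1\geq\alpha_2\geq\cdots\geq0$ and integers $0\leq l\leq r$, put
\[ f(l,r):=\frac12\sum_{t=l+1}^{2r-l}\alpha_t . \]
Finite sequences are padded with zeros. The first lemma converts slot sharing into bounds on singular values.

\begin{lemma}\label{lem:sing}
Let $\mt A$ be diagonal with entries $\alpha_1\geq\cdots\geq\alpha_m\geq0$. Let $\mt P,\mt P'$ be orthogonal projections on $\RR^m$, and put $e:=\sum_t(\mt P_{tt}+\mt P'_{tt}-1)^+$. Then $\mt P\mt A\mt P'$ has rank at most $(m+e)/2$, and its singular values $s_1\geq s_2\geq\cdots$ satisfy
\[ \sum_{k=l+1}^rs_k\leq f(l,r)+\frac12\|\mt A\|_2\sqrt e\qquad\text{for all }0\leq l<r. \]
\end{lemma}

\begin{proof}
The rank bound follows from $\tr\mt P+\tr\mt P'\leq m+e$.

Let $\mt A_l$ be $\mt A$ with its first $l$ entries set to zero. This is a change of rank at most $l$, so $s_{l+k}$ is at most the $k$th singular value of $\mt P\mt A_l\mt P'$. Let $(x_k,y_k)$ be the singular vector pairs of that matrix for its largest nonzero singular values, up to $r-l$ of them. Then
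\[ \sum_{k=l+1}^rs_k\leq\sum_kx_k^\top\mt A_ly_k\leq\frac12\sum_{t>l}\alpha_tw_t,\qquad w_t:=\sum_k\big(x_k(t)^2+y_k(t)^2\big). \]
The $x_k$ are orthonormal in the range of $\mt P$, and the $y_k$ in that of $\mt P'$. So $w_t\leq\mt P_{tt}+\mt P'_{tt}\leq2$ and $\sum_tw_t\leq2(r-l)$. Write $w_t=\min\{w_t,1\}+(w_t-1)^+$. The first part contributes at most $f(l,r)$. The second contributes at most $\frac12\|\mt A\|_2\sqrt e$, by Cauchy--Schwarz.
\end{proof}

The second lemma compares any sequence obeying these bounds with a pairing. Call $\alpha_1,\dots,\alpha_{2N}$ \emph{skewed} if $\alpha_t+\alpha_{t'}\geq\alpha_{t+1}+\alpha_{t'-1}$ whenever $t+1<t'-1$ and $t+t'\leq2N+1$.

\begin{lemma}\label{lem:pair}
Let $\alpha_1\geq\cdots\geq\alpha_{2N}\geq0$, and suppose that
\begin{equation}\label{eq:poly}
 s_1\geq\cdots\geq s_N\geq0,\qquad\sum_{k=l+1}^rs_k\leq f(l,r)\quad\text{for }0\leq l<r\leq N .
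\end{equation}
Then the $\alpha_t$ can be split into $N$ pairs whose means $\sigma_1,\dots,\sigma_N$ satisfy
\[ \sum_k\phi(s_k)\leq\sum_k\phi(\sigma_k)+2\Delta N . \]
If the sequence $(\alpha_t)$ is skewed, the term $2\Delta N$ can be omitted.
\end{lemma}

\begin{proof}
Adding $\epsilon(2N-t)$ to $\alpha_t$ preserves \eqref{eq:poly} and skewness, so by continuity we may assume $(\alpha_t)$ is strictly decreasing. We use induction on $N$, the case $N=0$ being empty. We may take $s$ to maximise $\sum_k\phi(s_k)$ subject to \eqref{eq:poly}, and to have the least $s_N$ among maximisers.

Call an interval of indices $(l,r]$ \emph{tight} if its constraint holds with equality; empty intervals are tight. There are two situations in which we can pass to a shorter sequence. Both reductions preserve skewness.

\emph{Case 1: $s_N\leq\frac12(\alpha_{2N-1}+\alpha_{2N})$.} Pair these last two terms, and apply the inductive hypothesis to $\alpha_1,\dots,\alpha_{2N-2}$ and $s_1,\dots,s_{N-1}$.

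\emph{Case 2: for some $1\leq l\leq N$, the interval $(l,N]$ is tight and $s_1=\cdots=s_l>0$.} For $k\leq l$, pair $\alpha_k$ with $\alpha_{2N+1-k}$. Apply the inductive hypothesis to $\alpha_{l+1},\dots,\alpha_{2N-l}$ and $s_{l+1},\dots,s_N$. The new means are $\sigma_k=f(k-1,N)-f(k,N)$, so tightness gives
\begin{equation}\label{eq:suffix}
 \sum_{k=j}^l(\sigma_k-s_1)\geq0\qquad\text{for }1\leq j\leq l .
\end{equation}
In the skewed case, $\sigma_k\geq\sigma_l\geq s_1$ for all $k\leq l$, and we are done.

In general, let $M_k:=\max\{\sigma_k,\dots,\sigma_l\}$. For $k\leq j\leq l$ we have $\sigma_j\leq\alpha_k\leq2\sigma_k$, so $\sigma_k/M_k\in[\frac12,1]$. On this interval, $\log x\geq(x-1)\log4$. The weights $1/M_k$ are positive and nondecreasing, so \eqref{eq:suffix} gives $\sum_{k\leq l}(\sigma_k-s_1)/M_k\geq0$. Hence
\[ \sum_{k=1}^l\log\frac{\sigma_k}{s_1}\geq\sum_{k=1}^l\Big(\log\frac{M_k}{s_1}+\Big(\frac{s_1}{M_k}-1\Big)\log4\Big)\geq-l\Delta , \]
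because the minimum of $-\log y+(y-1)\log4$ is $-\Delta$. As $\phi$ is convex in $\log s$ with slope in $[0,2]$, Jensen's inequality gives $\sum_{k\leq l}\phi(\sigma_k)\geq l\phi(s_1)-2\Delta l$, as required.

\emph{One of the two cases holds.} Suppose not. Then $N\geq2$, $s_N>0$, and $(0,N-1]$ is not tight. We record two facts.
\begin{itemize}
\item[(a)] If $(l,r]$ is tight and $l<r<N$, then $s_r>s_{r+1}$. Indeed,
\[ s_r\geq f(l,r)-f(l,r-1)>f(l,r+1)-f(l,r)\geq s_{r+1}. \]
\item[(b)] If $l<l'\leq r<r'$, then $(l,r]$ and $(l',r']$ are not both tight. Otherwise their union or their intersection would violate \eqref{eq:poly}, since
\[ f(l,r)+f(l',r')-f(l,r')-f(l',r)=\frac12\sum_{j=l}^{l'-1}(\alpha_{2r-j}-\alpha_{2r'-j})>0. \]
\end{itemize}
Call an index $j$ \emph{free} if it lies in no tight interval other than $(0,N]$, and either $j=1$ or $s_{j-1}>s_j$. If $j$ is free, then we may move a small amount from another entry $s_k$ to $s_j$ without leaving \eqref{eq:poly}, provided that $k=N$ or $s_k>s_{k+1}$.

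First, no $j$ with $1<j<N$ is free. If it were, the move from $s_{j-1}$ would show that $\phi'(s_j)\leq\phi'(s_{j-1})$. Since $s_j<s_{j-1}$, this forces $s_j<\sqrt3$. By convexity, the move from $s_N$ would then lower $s_N$ without lowering the objective.

Second, the index $1$ is free. Otherwise take the largest $r<N$ with $(0,r]$ tight, so that $1\leq r\leq N-2$. By (a), (b), and the maximality of $r$, the index $r+1$ is free, which we have just excluded.

Third, the index $N$ is free. Take the least $l\geq1$ with $(l,N]$ tight, allowing $l=N$. By (b) and minimality, $l$ lies in no tight interval other than $(0,N]$. Let $j$ be the first index with $s_j=s_l$; then $j>1$, as Case 2 fails. A tight interval containing $j$, other than $(0,N]$, would have to end in $[j,l)$, contradicting (a). So $j$ is free, and therefore $j=N$.

It follows that $s_1>s_N$, and that $\chi(x):=\phi(s_1+x)+\phi(s_N-x)$ has a local maximum at $0$. (For $x<0$, take the amount from the last entry equal to $s_1$.) If $s_N\leq1$, then $\chi$ is nondecreasing for small $x\geq0$, contradicting the minimality of $s_N$. Otherwise put $u=1/s_1$ and $v=1/s_N$. The equation $\chi'(0)=0$ reads $u-u^3=v-v^3$, so $u^2+uv+v^2=1$ and $u^2+v^2>2/3$. But then
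\[ \chi''(0)=6(u^4+v^4)-2(u^2+v^2)\geq3(u^2+v^2)^2-2(u^2+v^2)>0, \]
a contradiction.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of \eqref{eq:region}]
Fix $g_1>0$ and $\delta\in(0,1)$, and put $\tau:=\delta^{1/3}$. Consider a code and a user $i$ with $g:=\SNR_i\in(0,g_1]$. Since $c$ is concave, $\beta:=\beta(g)\leq\beta(g_1)$. Below, $o(1)$ refers to $T\to\infty$ with the network fixed, and is uniform over codes.

Write $\mt F_{ii}=\mt A\mt O$, where $\mt A$ is diagonal and lists each $A_{ii}[t]$ twice, and $\mt O$ is block-diagonal and orthogonal. The numbers $s_k$ in Lemma~\ref{lem:rate} are the singular values of $\mt P\mt A\mt P'$, with $\mt P=\mt U_i$ and $\mt P'=\mt O\mt V_i\mt O^\top$. Reorder the coordinates so that the entries $\alpha_t$ of $\mt A$ are nonincreasing. Lemma~\ref{lem:sing} applies, with $e\leq2\sum_t(u_{it}+v_{it}-1)^+$, so $\Eb e\leq me_i$.

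We compare the $\alpha_t$ with the deterministic sequence
\[ \bar\alpha_t:=m\int_{(t-1)/m}^{t/m}\alpha(x)\,\mathrm dx,\qquad t=1,\dots,m, \]
and write $\bar f$ for the corresponding function $f$. Empirical quantile functions of an integrable law converge in mean in $L^1$, so $\Eb\sum_t|\alpha_t-\bar\alpha_t|=o(m)$. Also, $\bar\alpha_t+\bar\alpha_{t'}$ is the average of $\alpha(x)+\alpha(z-x)$ over the $t$th interval, where $z=(t+t'-1)/m$. So $(\bar\alpha_t)$ is skewed when $A$ is right-skewed. By Lemma~\ref{lem:sing},
\[ \sum_{k=l+1}^rs_k\leq\bar f(l,r)+R,\qquad R:=\frac12\sum_t|\alpha_t-\bar\alpha_t|+\frac12\|\mt A\|_2\sqrt e . \]

To remove the error $R$, put $h:=\lceil\tau m\rceil$ and $s'_k:=(s_{k+h}-R/h)^+$ for $k\leq T$. Both $s_k$ and $\bar f(l,k)/(k-l)$ are nonincreasing in $k$, so
\[ \frac1{r-l}\sum_{k=l+1}^rs_{k+h}\leq\frac1{r+h-l}\sum_{k=l+1}^{r+h}s_k\leq\frac{\bar f(l,r)}{r-l}+\frac Rh . \]
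Applying this to the initial part of $(l,r]$ on which $s'_k>0$ shows that $s'$ satisfies \eqref{eq:poly} for $(\bar\alpha_t)$, with $N=T$.

Apply Lemma~\ref{lem:pair} to $(\beta\bar\alpha_t)$ and $(\beta s'_k)$. The resulting pairing defines a measure-preserving map $\iota$ of $(0,1)$ that swaps paired intervals. This gives a coupling $(A,A')=(\alpha(\xi),\alpha(\iota\xi))$. The step functions with values $\bar\alpha_t$ converge to $\alpha$ in $L^1$, and $\phi$ is Lipschitz, so by \eqref{eq:dual},
\begin{equation}\label{eq:paired}
 \frac1m\sum_{k=1}^T\phi(\beta s'_k)\leq\frac12\,\EE\,\phi\Big(\beta\,\frac{A+A'}2\Big)+\Delta_A+o(1)\leq c(g)-gc'(g)+\Delta_A+o(1).
\end{equation}

In passing from $s$ to $s'$ we discarded the first $h$ singular values and, by the rank bound, at most $e/2$ other nonzero ones. We lowered the remaining $T$ by at most $R/h$ each. Since $\sum_ks_k^2\leq\|\mt A\|_2^2$,
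\begin{align}
 \frac1m\,\Eb\Big(\sum_k\phi(\beta s_k)-\sum_{k=1}^T\phi(\beta s'_k)\Big)
 &\leq\frac\beta m\,\Eb\Big(\big(\sqrt h+\sqrt e\big)\|\mt A\|_2+\frac R{2\tau}\Big)\notag\\
 &\leq\beta\Big(\sqrt\tau+\frac{2\sqrt{e_i}}\tau\Big)+o(1).\label{eq:trim}
\end{align}

Now take $n$ large enough for Lemma~\ref{lem:share}, and take a sequence of codes achieving $\vc r$. Fano's inequality gives $r_i\leq\frac1T\Eb\,\I(X_i:Y_i)+o(1)$. With Lemma~\ref{lem:rate}, \eqref{eq:paired}, and \eqref{eq:trim}, this becomes
\[ \big(r_i-c(\SNR_i)-\Delta_A\big)^+\leq2\delta(1+\sqrt{g_1})+\beta(g_1)\Big(\sqrt\tau+\frac{2\sqrt{e_i}}\tau\Big)+o(1). \]
By Lemma~\ref{lem:share}, the average of the $\sqrt{e_i}$ is at most $\sqrt{3\delta}$.

Users with $\SNR_i=0$ have $r_i=0$. For users with $\SNR_i>g_1$ we use the interference-free bound $r_i\leq\log(2+2\SNR_i)$, which follows from $1+gpA^2\leq(1+p)(1+gA^2)$ and Jensen's inequality. Average over users, let $T\to\infty$, and then let $n\to\infty$. By the strong law of large numbers, almost surely,
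\begin{multline*}
 \limsup_{n\to\infty}\ \sup_{\vc r\in\mathcal C_n}\frac1n\sum_i\big(r_i-c(\SNR_i)-\Delta_A\big)^+\\
 \leq2\delta(1+\sqrt{g_1})+5\beta(g_1)\,\delta^{1/6}+\EE\big(\log(2+2\SNR)\,\mathbf 1[\SNR>g_1]\big).
\end{multline*}
Letting $\delta\to0$ and then $g_1\to\infty$ along sequences proves \eqref{eq:region}, and with it Theorem~\ref{thm:main}.
\end{proof}

\section{Networks without shadowing}\label{sec:noshadow}

When there are no weak links, a receiver may be able to decode the sum of its interferers, however many there are. The following network has all transmitters at one point and all receivers at another, so its positions and attenuation are allowed in Theorem~\ref{thm:old}.

\begin{theorem}\label{thm:onoff}
Let $G_{ij}=g\geq10$ for all $i,j$, and let $A$ equal $0$ or $\sqrt2$ with equal probability. Then $c(g)=\frac12\log(1+g)$, but for every $n$,
\[ \frac{\Csum}{n}\geq\frac12\log(2g)>c(g)+\Delta . \]
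\end{theorem}

\begin{proof}
In a coupling, let $x$ be the probability that both amplitudes are nonzero, which is also the probability that both are zero. By Jensen's inequality, twice the rate in \eqref{eq:c} is at most
\[ x\log4+(1-x)\log\Big(1+\frac g{1-x}\Big)\leq\log(1+g)+x\log\frac{4\ee}{1+g}\leq\log(1+g). \]
Equality holds for $x=0$ and $p=1$. Since $\frac12\log(20/11)>\Delta$, it remains to achieve the rate $\frac12\log(2g)$.

Poltyrev \cite{Poltyrev} showed that for each $V>\pi\ee$ there are lattices in $\CC^\ell$ of covolume $V^\ell$ whose decoding error probability in standard complex Gaussian noise is exponentially small in $\ell$. Fix $R<\log(2g)$ and take $V$ close to $\pi\ee$. By averaging, for large $\ell$, some translate of the lattice has at least $\ee^{R\ell}$ points of squared norm at most $2g\ell$. These points are our codewords.

Round each phase to the nearest multiple of $2\pi/q$. A slot then has a class $(\mt B,k)$, where $\mt B\in\{0,1\}^{n\times n}$ records which links are on and $k\in\ZZ_q^{n\times n}$ records the phases. All classes are equally likely. Let $\mt B'$ be $\mt B$ with every diagonal entry flipped, and reserve $\ell$ slots of each class, as in Section~\ref{sec:ach}. For each pair $\{\mt B,\mt B'\}$, transmitter $j$ chooses codewords $w_j(v)$ indexed by $v\in\ZZ_q^{n\times n}$. In both classes $(\mt B,k)$ and $(\mt B',k)$ it sends
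\[ \big(2gq^{n^2}\big)^{-1/2}\sum_v\ee^{2\pi\ii\langle k,v\rangle/q}\,w_j(v). \]
The power constraint holds by Parseval's identity.

Receiver $i$ inverts this unitary Fourier transform over $k$. From the slots with pattern $\mt B$ it obtains, for each $v$, the vector
\begin{equation}\label{eq:latsum}
 \sum_jB_{ij}\,w_j(v-\mt E_{ij}),
\end{equation}
where $\mt E_{ij}$ is a matrix unit, plus standard Gaussian noise and a rounding error independent of that noise. The squared norm of the rounding error, averaged over $v$, is at most $2g\ell(n\pi/q)^2$. So it is at most $\ell/q$ for all but a fraction $O(1/q)$ of the indices $v$. By Cauchy--Schwarz, a shift of this size raises a Gaussian error probability $\epsilon$ to at most $\sqrt\epsilon\,\ee^{\ell/q}$, which is still exponentially small if $q$ is large.

For these $v$ the receiver decodes \eqref{eq:latsum}, which lies in a known translate of the lattice. It does the same for $\mt B'$. The difference of the two results is $\pm w_i(v-\mt E_{ii})$. A Reed--Solomon code across $v$ corrects the exceptional indices, at the cost of a fraction $O(1/q)$ of the rate. Each codeword uses $2\ell$ slots, so letting $\ell\to\infty$ and then $q\to\infty$ gives every user the rate $R/2$.
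\end{proof}

\section{Conclusion}

We have found the limiting per-user capacity of shadowed IID networks under Rayleigh, Rician, and all other right-skewed fading, and have located it within $0.087$ bits for every amplitude law. In the right-skewed case, \eqref{eq:region} says that no code can give a fixed positive fraction of the users a fixed amount more than their pairing rates, even by silencing everybody else.

The crosslink gains entered only through Lemma~\ref{lem:many}. So Theorem~\ref{thm:main} also holds for Jafar's networks with equal direct gains and IID crosslink gains, provided the latter can be positive and arbitrarily small. No bottleneck links need be present.

Two questions are left open. First, we do not know whether $\Delta$ can be removed when $A$ is not right-skewed. Second, Theorem~\ref{thm:onoff} rules out a general formula $\EE\,c(\SNR)$ for unshadowed networks, but it does not decide the case of unshadowed Rayleigh fading. There we have proved only the lower bound.

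\section*{Notes}

The network model and the question come from \cite{Jafar,JAP,AJP,Thesis}. The achievability scheme combines the ideas of \cite{Nazer} and \cite{GengJafar}; the converse is the main contribution of this paper.

Projecting a score function onto individual summands, as in Lemma~\ref{lem:weak}, is a method from information-theoretic proofs of the central limit theorem; see Johnson and Barron \cite{JohnsonBarron}. Averaging over a small amount of side information is a version of the pinning argument of Montanari \cite{Montanari}. When $\mt P\mt P'=0$, inequalities like those of Lemma~\ref{lem:sing} belong to the theory of off-diagonal blocks \cite{FFLP}. Couplings with convex--concave costs, which lie behind Lemma~\ref{lem:pair}, were studied by Uckelmann \cite{Uckelmann}. Decoding a lattice sum of interferers, as in Theorem~\ref{thm:onoff}, goes back to Bresler, Parekh, and Tse \cite{BPT}.

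\begin{thebibliography}{99}

\bibitem{Thesis} M. Aldridge. \emph{Interference Mitigation in Large Random Wireless Networks}. PhD thesis, University of Bristol, 2011. \texttt{arXiv:1109.1255}.

\bibitem{AJP} M. Aldridge, O. Johnson, and R. Piechocki. Asymptotic sum-capacity of random Gaussian interference networks using interference alignment. \emph{Proc. IEEE ISIT}, 2010. \texttt{arXiv:1002.0235}.

\bibitem{BPT} G. Bresler, A. Parekh, and D. Tse. The approximate capacity of the many-to-one and one-to-many Gaussian interference channels. \emph{IEEE Trans. Inform. Theory} \textbf{56}, 2010.

\bibitem{CSS} S. Cambanis, G. Simons, and W. Stout. Inequalities for $Ek(X,Y)$ when the marginals are fixed. \emph{Z. Wahrsch. Verw. Gebiete} \textbf{36}, 1976.

\bibitem{Ehrhard} A. Ehrhard. Sym\'etrisation dans l'espace de Gauss. \emph{Math. Scand.} \textbf{53}, 1983.

\bibitem{FFLP} S. Fomin, W. Fulton, C.-K. Li, and Y.-T. Poon. Eigenvalues, singular values, and Littlewood--Richardson coefficients. \emph{Amer. J. Math.} \textbf{127}, 2005. \texttt{arXiv:math/0301307}.

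\bibitem{GengJafar} C. Geng and S. A. Jafar. On optimal ergodic interference alignment. \emph{Proc. IEEE GLOBECOM}, 2012.

\bibitem{GSV} D. Guo, S. Shamai, and S. Verd\'u. Mutual information and minimum mean-square error in Gaussian channels. \emph{IEEE Trans. Inform. Theory} \textbf{51}, 2005.

\bibitem{Jafar} S. A. Jafar. The ergodic capacity of phase-fading interference networks. \emph{IEEE Trans. Inform. Theory} \textbf{57}, 2011. \texttt{arXiv:0902.0838}.

\bibitem{JWG} S.-W. Jeon, C.-Y. Wang, and M. Gastpar. Approximate ergodic capacity of a class of fading 2-user 2-hop networks. \texttt{arXiv:1210.2182}, 2012.

\bibitem{JAP} O. Johnson, M. Aldridge, and R. Piechocki. Interference alignment-based sum capacity bounds for random dense Gaussian interference networks. \emph{IEEE Trans. Inform. Theory} \textbf{57}, 2011. \texttt{arXiv:0907.5165}.

\bibitem{JohnsonBarron} O. Johnson and A. Barron. Fisher information inequalities and the central limit theorem. \emph{Probab. Theory Related Fields} \textbf{129}, 2004.

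\bibitem{Montanari} A. Montanari. Estimating random variables from random sparse observations. \emph{European Trans. Telecommunications} \textbf{19}, 2008.

\bibitem{Nazer} B. Nazer, M. Gastpar, S. A. Jafar, and S. Vishwanath. Ergodic interference alignment. \emph{IEEE Trans. Inform. Theory} \textbf{58}, 2012. \texttt{arXiv:0901.4379}.

\bibitem{Niesen} U. Niesen. Interference alignment in dense wireless networks. \emph{IEEE Trans. Inform. Theory} \textbf{57}, 2011. \texttt{arXiv:0912.0868}.

\bibitem{Poltyrev} G. Poltyrev. On coding without restrictions for the AWGN channel. \emph{IEEE Trans. Inform. Theory} \textbf{40}, 1994.

\bibitem{Uckelmann} L. Uckelmann. Optimal couplings between one-dimensional distributions. In \emph{Distributions with Given Marginals and Moment Problems}, Kluwer, 1997.

\end{thebibliography}

\end{document}
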